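\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb,amsmath}

\title[]{Global Okounkov bodies beyond good flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mP}{\mathbb{P}}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\begin{abstract}
We show that a good flag on a Mori dream space, in the sense of Schmitz and Sepp\"anen, can have a non-polyhedral global Okounkov body in every dimension at least three. We replace goodness by a condition which asks nothing of the Cox rings of the members of the flag: the global body is rational polyhedral as soon as its fibre over the anticanonical class contains $(1,\ldots,1)$. In the presence of a log canonical boundary, the last two coordinates may be replaced by any $b>0$ and any $c$, and $b=0$ cannot be allowed.

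As applications we find flags on birational models with rational polyhedral global Okounkov body for all Mori dream spaces of complexity at most two under a reductive group, and for all $\Q$-factorial klt Fano threefolds outside a bounded family.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Ok96}, Okounkov expressed asymptotic multiplicities of representations as volumes of convex bodies. Kaveh and Khovanskii (\cite{KK12}) and Lazarsfeld and Musta\c{t}\u{a} (\cite{LM09}) extended his construction to big divisors on any projective variety $X$. It starts from an \emph{admissible flag}
$$Y_\bullet:\ X=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_n,$$
where $Y_i$ is irreducible of codimension $i$ and smooth at the point $Y_n$. The bodies of all big classes are the fibres of one closed convex cone
$$\Delta_{Y_\bullet}(X)\subseteq \R^n\times N^1(X)_\R,$$
the global Okounkov body. When this cone is rational polyhedral, finitely many linear inequalities govern the asymptotics of all complete linear series on $X$, much as Littelmann's string cones (\cite{Li98}) do on a flag variety.

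Polyhedrality can fail even on Fano varieties (\cite{KLM12}). Lazarsfeld and Musta\c{t}\u{a} asked whether it holds for a suitable flag on a Fano variety, or more generally on a Mori dream space (\cite[Problem 7.1]{LM09}). Suitable flags or valuations are known for toric varieties (\cite{LM09}), in Picard number one (\cite{AKL14}), for Mori dream surfaces (\cite{Oka}), for rational $T$-varieties of complexity one (\cite{Pe11}, \cite{IM17}), for spherical varieties (\cite{PS17}), and in many situations governed by cluster algebras (\cite{GHKK18}, \cite{FO20}).

Okawa (\cite{Oka}) and Schmitz and Sepp\"anen (\cite{SS14}) approached the problem through flags of Mori dream spaces. In \cite{SS14} an admissible flag is called \emph{good} if
\begin{enumerate}
\item every $Y_i$ is a Mori dream space and $Y_{i+1}$ is a Cartier divisor on it, and
\item $Y_{i+1}$ meets properly the exceptional locus of every small $\Q$-factorial modification of $Y_i$.
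\end{enumerate}
Theorem 1 of \cite{SS14} (we always refer to the arXiv text) asserts that good flags have rational polyhedral global Okounkov bodies. This turns out to be incorrect.

\begin{introthm}\label{T:1}
For every $n\geq3$ there is a smooth $n$-dimensional Mori dream space with a good flag whose global Okounkov body is not polyhedral. For $n\geq 4$ one can take $\mP^1\times\mP^{n-1}$, and then already the body of $\O(1,1)$ is not a polytope.
\end{introthm}

An improvement of the theorem of \cite{SS14} therefore needs a hypothesis of a different kind. Our main result discards both (1) and (2), and tests a single point instead.

\begin{introthm}\label{T:2}
Let $Y_\bullet$ be any admissible flag on a Mori dream space $X$. If
$$\big((1,\ldots,1),[-K_X]\big)\in\Delta_{Y_\bullet}(X),$$
then $\Delta_{Y_\bullet}(X)$ is a rational polyhedral cone.
\end{introthm}

The subvarieties $Y_i$ need not be normal, and nothing is assumed about the singularities of $X$ beyond the definition of a Mori dream space. The point may lie on the boundary of the cone, and it is not assumed to be the value of a divisor.

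Given a log canonical boundary, we can relax the last two coordinates and allow flags on birational models. We write $\nu(D)\in\Q^n$ for the vector of successive orders of vanishing of a $\Q$-divisor $D$ along the flag.

\begin{introthm}\label{T:3}
Let $X$ be a Mori dream space of dimension $n\geq2$, and let $(X,B)$ be a log canonical pair with $-(K_X+B)$ nef. Let $\pi:X'\to X$ be a projective birational morphism from a normal variety, and write $K_{X'}+B'=\pi^*(K_X+B)$. If $Y_\bullet$ is an admissible flag on $X'$ with
$$\nu(B')=(1,\ldots,1,b,c),\qquad b>0,$$
then $\Delta_{Y_\bullet}(X)$ is rational polyhedral. The statement is false for $b=0$.
\end{introthm}

The vertical flag of a Bott-Samelson variety satisfies this hypothesis, so the applications made in \cite{SS14} remain valid. On the question of Lazarsfeld and Musta\c{t}\u{a} we obtain the following.

\begin{introthm}\label{T:4}
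Let $X$ be a Mori dream space. In each of the following cases there is an admissible flag $Y_\bullet$ on a birational model of $X$ such that $\Delta_{Y_\bullet}(X)$ is rational polyhedral.\smallskip

\noindent (i) There is a log canonical pair $(X,B)$ with $K_X+B\sim_\Q0$, and a dlt model of it has a log canonical centre which is a point, a curve or a uniruled surface. (Corollary \ref{C:coreg})\smallskip

\noindent (ii) $X$ is a klt Fano threefold outside a certain bounded family. (Corollary \ref{C:fano})\smallskip

\noindent (iii) A connected reductive group acts on $X$, and a Borel subgroup has an orbit of codimension at most two. (Theorem \ref{T:red})
\end{introthm}

We do not settle the question for all Fano varieties, and the flags in Theorem \ref{T:4} need not lie on $X$ itself. The preprint \cite{PU16} announces a polyhedral flag on a birational model of every smooth Mori dream space. Its proof identifies the Okounkov body with a coordinate projection of the polytope of an ambient toric variety. For a general quadric in $\mP^4$ these two bodies have volumes $2/3!$ and $1/3!$, so we do not regard that statement as established.

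To prove Theorems \ref{T:2} and \ref{T:3} we degenerate the Cox ring along one member of the flag at a time, and normalize after each step. Successive degenerations are used in \cite{KMM17}, and the invariance of the value cone under normalization is \cite[Proposition 2.18]{IW18}. A single step rests on a theorem of Birkar and of Hacon and Xu (\cite{Bi12}, \cite{HX13}), applied as by Moraga (\cite{Mo19}). For degenerations induced by log canonical places see also \cite{ABB23}, and for finite generation of such places of higher rank see \cite{LXZ22} and \cite{Liu26}. In our situation the value semigroup is in general not finitely generated (Remark \ref{R:nonfg}).

Sections \ref{s:OKB} and \ref{s:forms} collect what we need about Okounkov bodies and log canonical pairs. Theorem \ref{T:2} and the positive part of Theorem \ref{T:3} are proved in section \ref{s:main}. Section \ref{s:appl} contains the counterexamples and the applications.

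The base field is $\C$. Boundaries have rational coefficients, and our terminology for pairs is that of \cite{Ko13}. The prefix ``sub'' allows negative coefficients.

\section{Okounkov bodies}\label{s:OKB}

Since our induction leaves the class of Cox rings, we recall the construction in terms of function fields.

Let $F$ be a function field of transcendence degree $n$. A \emph{flag valuation} of $F$ is a sequence $v_1,\ldots,v_n$, where $F_0=F$ and $v_i$ is a divisorial valuation of $F_{i-1}$ with value group $\Z$ and residue field $F_i$. Choose uniformizers $x_i\in F_{i-1}$. For $f\in F^*$ put $f^{(0)}=f$ and
$$\nu_i(f)=v_i(f^{(i-1)}),\qquad f^{(i)}=\text{the residue class of } f^{(i-1)}x_i^{-\nu_i(f)}.$$
Then $\nu=(\nu_1,\ldots,\nu_n)$ is a valuation of rank $n$, and every valuation of rank $n$ is equivalent to one of this form. Other uniformizers change $\nu$ by a unimodular matrix.

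An admissible flag defines a flag valuation. In that case we take for the $x_i$ the restrictions of local coordinates at $Y_n$ in which $Y_i=\{x_1=\dots=x_i=0\}$, and we define $\nu$ on $\Q$-divisors by local equations and linearity. Conversely, every flag valuation comes from an admissible flag on some birational model (\cite[Theorem 2.9]{CFK17}).

Let $M$ be a lattice. For a graded subalgebra $R=\bigoplus_{m\in M}R_m\chi^m$ of the group algebra $F[M]$, we denote by
$$C(R)\subseteq\R^n\times M_\R$$
the closed convex cone spanned by the vectors $(\nu(f),m)$ with $0\neq f\in R_m$.

\begin{defin}
We call $R$ a \emph{series} on $F$ if it is a finitely generated $\C$-algebra with fraction field $F(M)$ and $R_0=\C$, and its degrees span a pointed cone.
\end{defin}

Let $X$ be a Mori dream space (\cite{HK00}). Thus $X$ is normal, projective and $\Q$-factorial, $\Pic(X)_\Q=N^1(X)_\Q$, and the Cox ring is finitely generated. Given a flag on a model $\pi:X'\to X$, choose Cartier divisors $D_1,\ldots,D_r$ which form a basis of $\Pic(X)_\Q$ and avoid the point $\pi(Y_n)$. For $m\in M=\Z^r$ put $D_m=\sum m_jD_j$. Then
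$$R(X):=\bigoplus_{m\in M}H^0(X,\O_X(D_m))\chi^m$$
is a normal series on $\C(X)$, and the global Okounkov body is
$$\Delta_{Y_\bullet}(X)=C(R(X)).$$
Equivalently, it is the closed cone spanned by the vectors
$$\gamma(D):=(\nu(\pi^*D),[D])$$
for effective $\Q$-divisors $D$ on $X$. Every rational interior point is a non-negative rational combination of finitely many such vectors, and hence is itself of the form $\gamma(D)$ with $D\geq0$.

The associated graded algebra of a series $R$ with respect to $v_1$ is the subalgebra $\gr R\subseteq F_1[\Z\times M]$ spanned by the leading terms $f^{(1)}\chi^{(\nu_1(f),m)}$, $0\ne f\in R_m$. With the flag valuation $v_2,\ldots,v_n$ on $F_1$, and up to the order of the coordinates, we have
\begin{align}
C(\gr R)=C(R).\label{E:gr}
\end{align}
If $\gr R$ is finitely generated, it is a series on $F_1$. Indeed, every element of $F^*$ is a quotient of two elements of the same $R_m$, which gives the condition on the fraction field. The other conditions hold because a non-constant homogeneous element has $m\neq0$.

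\begin{lemma}[cf. \cite{IW18}]\label{L:norm}
The normalization $\overline R$ of a series $R$ is a series, and $C(\overline R)=C(R)$.
\end{lemma}

\begin{proof}
The ring $\overline R$ is a graded subalgebra of $F[M]$ and is finite over $R$. Choose a homogeneous $h\neq0$ with $h\overline R\subseteq R$. If $g\in\overline R$ is homogeneous, then $hg^k\in R$ for all $k$. Dividing the value and the degree of $hg^k$ by $k$ and letting $k\to\infty$, we see that those of $g$ define a point of $C(R)$. In particular the cone of degrees is unchanged. Finally, $\overline R_0$ is integral over $R_0=\C$.
\end{proof}

The last step of a flag never causes difficulties; compare \cite{Pe11} and \cite{IM17}.

\begin{lemma}\label{L:curve}
If $n\leq1$, then $C(R)$ is rational polyhedral for every series $R$ and every flag valuation.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Let $F$ be the function field of a smooth projective curve, and $v_1=\ord_p$. Let $f_j\chi^{m_j}$, $m_j\ne0$, generate $R$, and let $\Omega$ be the cone spanned by the $m_j$. For each point $q$ of the curve,
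$$\sigma_q(m):=\min\Big\{\sum c_j\ord_q(f_j)\ \Big|\ c_j\geq0,\ \sum c_jm_j=m\Big\}$$
is a convex, rational, piecewise linear function on $\Omega$, and it vanishes for almost all $q$. A nonzero $f\in R_m$ satisfies $\ord_q(f)\geq\sigma_q(m)$ and $\sum_q\ord_q(f)=0$. Hence $C(R)$ lies in the rational polyhedral cone
\begin{align}
\Big\{(t,m)\in\R\times\Omega\ \Big|\ \sigma_p(m)\leq t\leq-\sum_{q\neq p}\sigma_q(m)\Big\}.\label{E:curve}
\end{align}

Conversely, let $m\in\Omega\cap M$ be so divisible that all the minima are attained at integral $c_j$. Then $R_m$ is a base point free space of sections of $L=-\sum\sigma_q(m)q$. The section ring of $L$ is thus integral over the algebra generated by $R_m$, and lies in $\overline R$. By Riemann-Roch, the fibre of $C(\overline R)$ over $m$ contains $[\sigma_p(m),\sigma_p(m)+\deg L]$, which is the fibre of \eqref{E:curve}. Lemma \ref{L:norm} finishes the proof.
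\end{proof}

\section{Log canonical pairs}\label{s:forms}

We shall follow a boundary through several degenerations. It is convenient to encode it by a differential form.

\subsection{Pluricanonical forms}
By a \emph{form} of weight $N$ on $F$ we mean a nonzero $\omega\in(\Omega^n_{F/\C})^{\otimes N}$. On each normal model $Z$ of $F$ it defines a divisor $B_Z=-\frac1N\ddiv(\omega)$ with $K_Z+B_Z\sim_\Q0$. These sub-pairs are crepant to each other, and the log discrepancy of a divisorial valuation $v$ is
$$a_\omega(v)=1+\tfrac1N\ord_v(\omega).$$
We call $\omega$ \emph{logarithmic} if $a_\omega(v)\geq0$ for all $v$. Equivalently, $(Z,B_Z)$ is sub-log canonical for one, hence every, projective model $Z$.

If $x$ is a uniformizer of $v$, we write $\Res_v\omega$ for the Poincar\'e residue of $x^{-Na_\omega(v)}\omega$. It is a form of weight $N$ on the residue field; signs will play no role. For a flag valuation we put
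\begin{align}
\omega_0=\omega,\qquad a_i=a_{\omega_{i-1}}(v_i),\qquad\omega_i=\Res_{v_i}\omega_{i-1}.\label{E:ai}
\end{align}
For an admissible flag on $Z$, write $\omega=g^{-1}(dx_1\wedge\dots\wedge dx_n)^{N}$. Then $g$ is a local equation of $NB_Z$, and induction gives
\begin{align}
\omega_i=(g^{(i)})^{-1}(dx_{i+1}\wedge\dots\wedge dx_n)^{N},\qquad a_i=1-\nu_i(B_Z).\label{E:local}
\end{align}

Let $\chi_1,\ldots,\chi_r$ be the characters given by a basis of $M$. For $e\in M$ we consider the form
$$\omega[e]:=\chi^e\,\omega\otimes(\dlog\chi_1\wedge\dots\wedge\dlog\chi_r)^{N}$$
on $F(M)$. For a homomorphism $\lambda:M\to\Z$, we extend $v$ to the divisorial valuation $v_\lambda(\sum f_m\chi^m)=\min_m(v(f_m)+\lambda(m))$. We shall use three facts.
\begin{itemize}
\item[(F1)] If $\omega$ is logarithmic and $a_\omega(v)=0$, then $\Res_v\omega$ is logarithmic.
\item[(F2)] If $\omega$ is logarithmic, then so is $\omega[0]$.
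\item[(F3)] $a_{\omega[e]}(v_\lambda)=a_\omega(v)+\lambda(e)/N$.
\end{itemize}
For (F1) and (F2), take a smooth projective model on which $B_Z$ has simple normal crossings and $v$ is a divisor. Then restrict to that divisor, or take the product with $(\mP^1)^r$ and its toric boundary. For (F3), the substitution $\chi^m\mapsto\chi^mx^{-\lambda(m)}$ preserves $\omega[0]$ and reduces the claim to $\lambda=0$.

\begin{defin}
A triple $(R,\omega,e)$ is \emph{effective} if $R$ is a normal series and the divisor $-\frac1N\ddiv(\omega[e])$ on $\spec R$ is effective. It is \emph{log canonical} if moreover the resulting pair is log canonical.
\end{defin}

\begin{lemma}\label{L:start}
Let $X$ be a Mori dream space. If $B=-\frac1N(\ddiv(\omega)+D_e)$ is effective on $X$, then $(R(X),\omega,e)$ is effective.
\end{lemma}

\begin{proof}
The torus bundle $\spec_X\bigoplus_m\O_X(D_m)$ is an open subset of $\spec R(X)$, because $M$ contains ample classes. It has the same regular functions, so its complement has codimension at least two. On this bundle, $-\frac1N\ddiv(\omega[e])$ is the pullback of $B$.
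\end{proof}

\subsection{Degenerations}
We need the following result of Birkar (\cite[Theorem 1.1]{Bi12}; also \cite[Theorem 1.6]{HX13}). Let $Y\to Z$ be projective and surjective, and let $(Y,\Theta+A)$ be log canonical, with $\Theta,A\geq0$, $A$ $\Q$-Cartier, and $K_Y+\Theta+A\sim_\Q0$ over $Z$. Then $(Y,\Theta)$ has a Mori fibre space or a good minimal model over $Z$.

\begin{prop}[cf. \cite{Mo19}]\label{P:rees}
Let $(\spec R,\Theta)$ be a log canonical pair, and let $w\geq0$ be a divisorial valuation on $R$ of log discrepancy less than one. Then the Rees algebra of the ideals $I_k=\{g\in R\mid w(g)\geq k\}$ is finitely generated.
\end{prop}

\begin{proof}
Take a $\Q$-factorial dlt modification. After a small decrease of its boundary it is klt, so \cite[Corollary 1.4.3]{BCHM10} extracts $w$ if necessary. We obtain a $\Q$-factorial crepant model $(Y,\Theta_Y)$ with $\Theta_Y\geq\varepsilon E$, where $w=\ord_E$ and $\varepsilon>0$. Apply the quoted result with $A=\varepsilon E$. Since $Y\to\spec R$ is birational, there is a good minimal model. Hence the section ring of $K_Y+\Theta_Y-\varepsilon E$, which is $\Q$-linearly equivalent to $-\varepsilon E$ over $\spec R$, is finitely generated. So a Veronese subalgebra of the domain $\bigoplus_{k\ge0} I_k$ is finitely generated, and therefore so is the whole algebra.
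\end{proof}

The next proposition shows that effectivity survives a degeneration. It does not assume log canonicity.

\begin{prop}\label{P:step}
Let $(R,\omega,e)$ be effective and $v=v_1$. Suppose that $w=v_\lambda$ is non-negative on $R$ and has a finitely generated Rees algebra. Then $\gr R$ is a series, and the triple
$$\big(\overline{\gr R},\ \Res_v\omega,\ e'\big),\qquad e'=(Na_\omega(v),e),$$
is effective.
\end{prop}

\begin{proof}
Extend $w$ to $F(M)(t)$ by $W(\sum g_kt^k)=\min_k(w(g_k)+k)$. The ring
$$\mathcal R=\bigoplus_{k\in\Z}I_kt^{-k}=\{g\in R[t^{\pm1}]\mid W(g)\geq0\}$$
is normal and finitely generated. The ideal $t\mathcal R=\{W>0\}$ is prime and defines a divisor $S$ with $\ord_S=W$.

Put $y^m=\chi^mt^{-\lambda(m)}$ and $z=x_1/t$. Then $F(M)(t)=F(y,z)$, and $W$ is the extension of $v$ which gives these new variables the value zero. Since
$$f\chi^mt^{-k-\lambda(m)}=(fx_1^{-k})\,z^ky^m,$$
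we may identify $\mathcal R/t\mathcal R$ with $\gr R$, where $z^ky^m$ becomes $\chi^{(k,m)}$. In particular $\gr R$ is finitely generated.

Let $a=a_\omega(v)$, and consider the form
\begin{align*}
\eta&=t^{-Na-\lambda(e)}\,\omega[e]\otimes(\dlog t)^N\\
&=\pm z^{Na}y^e\,(x_1^{-Na}\omega)\otimes(\dlog y_1\wedge\dots\wedge\dlog y_r\wedge\dlog z)^N.
\end{align*}
By the second expression, $a_\eta(W)=0$ and the residue of $\eta$ along $S$ is $(\Res_v\omega)[e']$. The complement of $S$ in $\spec\mathcal R$ is $\spec R\times\C^*$. So by the first expression $-\frac1N\ddiv(\eta)=S+\Theta$, where $\Theta$ is effective and does not contain $S$. The divisor defined by the residue on the normalization of $S$ is, by definition, the different of $\Theta$. The different of an effective divisor is effective (\cite[4.2--4.5]{Ko13}).
\end{proof}

\section{Anticanonical flags on Mori dream spaces}\label{s:main}

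We begin with the case in which a log canonical boundary is given.

\begin{thm}\label{T:forms}
Let $X$ be a Mori dream space of dimension $n\geq2$, and let $\omega$ be a logarithmic form with $\ddiv(\omega)\leq0$ on $X$. If the numbers \eqref{E:ai} of a flag valuation satisfy
$$a_1=\dots=a_{n-2}=0,\qquad a_{n-1}<1,$$
then $C(R(X))$ is rational polyhedral.
\end{thm}

\begin{proof}
Put $R^0=R(X)$. The triple $(R^0,\omega_0,0)$ is effective by Lemma \ref{L:start}. Suppose that $i\leq n-2$ and that $(R^i,\omega_i,0)$ is effective. By (F1) and (F2) the form $\omega_i[0]$ is logarithmic, so the triple is log canonical.

As the cone of degrees is pointed, we can choose $\lambda$ such that $(v_{i+1})_\lambda$ is non-negative on a set of generators of $R^i$. By (F3) its log discrepancy is $a_{i+1}<1$. Propositions \ref{P:rees} and \ref{P:step} show that $R^{i+1}:=\overline{\gr R^i}$ is a series. If $i+1\leq n-2$, then $a_{i+1}=0$, so $(R^{i+1},\omega_{i+1},0)$ is effective and we can continue.

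We arrive at a series $R^{n-1}$ on the function field of a curve. By \eqref{E:gr} and Lemma \ref{L:norm} we have $C(R^{n-1})=C(R(X))$, and Lemma \ref{L:curve} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3} for $b>0$]
Nef divisors on $X$ are semiample. We may thus add to $B$ a general effective divisor which is $\Q$-linearly equivalent to $-(K_X+B)$, avoids $\pi(Y_n)$, and keeps the pair log canonical. This does not change $\nu(B')$. Now $B=-\frac1N\ddiv(\omega)$ for a logarithmic form $\omega$, and \eqref{E:local} gives the hypothesis of Theorem \ref{T:forms}.
\end{proof}

In Theorem \ref{T:2} no boundary is given, and log canonicity has to be extracted from the convex body. We need two lemmas for this. The first is the usual lifting of sections by Kawamata-Viehweg vanishing, iterated along the flag. Given an admissible flag, we fix effective Cartier divisors $P_1,\ldots,P_n$ with local equations $x_1,\ldots,x_n$ at $Y_n$, and put $P=\sum P_j$.

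\begin{lemma}\label{L:lift}
Let $X$ be any normal projective variety with an admissible flag. Let $\Gamma$ be a $\Q$-divisor such that $-(K_X+\Gamma)$ is ample and $\nu(\Gamma)=(1,\ldots,1)$. Then there is an $f\in\C(X)^*$ with $\nu(f)=0$ such that $(X,\Gamma-\ddiv(f)-\varepsilon P)$ is sub-klt for all $\varepsilon>0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $S$ be the normalization of $Y_1$. As $Y_1$ has coefficient one in $\Gamma$, adjunction gives $(K_X+\Gamma)|_S=K_S+\Gamma_S$, and $\Gamma_S=(\Gamma-Y_1)|_{Y_1}$ near $Y_n$. So the induction hypothesis applies to $S$, $\Gamma_S$ and the restriction of $P'=P_2+\dots+P_n$. Let $h\in\C(S)^*$ be the resulting function.

Let $\mu:\widetilde X\to X$ be a log resolution of $\Gamma$ and $P$, and let $\widetilde S$ be the strict transform of $Y_1$. Write
$$\mu^*(K_X+\Gamma-\varepsilon P')=K_{\widetilde X}+\widetilde S+\Theta_\varepsilon.$$
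For small rational $\varepsilon>0$ the divisor $\Theta=\lfloor\Theta_\varepsilon\rfloor$ does not depend on $\varepsilon$, and
$$-\Theta-\widetilde S=K_{\widetilde X}+\{\Theta_\varepsilon\}-\mu^*(K_X+\Gamma-\varepsilon P').$$
Kawamata-Viehweg vanishing gives $H^1(\widetilde X,-\Theta-\widetilde S)=0$.

By the choice of $h$, all coefficients of $\Theta_\varepsilon|_{\widetilde S}-\ddiv(h)$ are less than one, so $\ddiv(h)\geq\Theta|_{\widetilde S}$. Hence $h$ is the restriction of a function $f$ with $\ddiv(f)\geq\Theta$ on $\widetilde X$, and $\nu(f)=0$. Finally,
$$\widetilde S+\Theta_\varepsilon-\ddiv(f)-\varepsilon\mu^*P_1\leq(1-\varepsilon)\widetilde S+\{\Theta_\varepsilon\},$$
and the right hand side is a klt boundary. This proves the claim for small $\varepsilon$, and hence for all $\varepsilon>0$.
\end{proof}

The second lemma is a standard form of Izumi's inequality.

\begin{lemma}\label{L:izumi}
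Let $G$ be a prime divisor on a normal affine variety $Z$, and let $w$ be a divisorial valuation whose centre lies in $G$. Then $w\geq c\cdot\ord_G$ on $\O(Z)$ for some $c>0$.
\end{lemma}

\begin{proof}
Localize at the centre of $w$, which we may assume to have codimension $d\geq2$. Choose a projective resolution on which $w$ and the closed fibre are divisors, and let $H$ be relatively ample. For a regular function $g\ne0$ and a component $E$ of the fibre we have $\ddiv(g)\cdot E\cdot H^{d-2}=0$. A prime divisor $E'\neq E$ satisfies $E'\cdot E\cdot H^{d-2}\geq0$, with strict inequality if it meets $E$. In the latter case $\ord_{E'}(g)$ is therefore bounded by a constant times $\ord_E(g)$. The fibre is connected and meets the strict transform of $G$, so a chain of such bounds gives the claim.
\end{proof}

For the rest of this section, $X$ and $Y_\bullet$ are as in Theorem \ref{T:2}. We put
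$$\Delta=\Delta_{Y_\bullet}(X),\qquad A=\big((1,\ldots,1),[-K_X]\big)\in\Delta.$$
Choose $e\in M$ and a form $\omega$, of some weight $N$, with $\ddiv(\omega)=-D_e$. By \eqref{E:local} all $a_i$ equal one. Put
$$M_i=\Z^i\times M,\qquad e_i=(N,\ldots,N,e)\in M_i.$$

Fix $i$ and a divisorial valuation $w$ of $F_i(M_i)$. Any $\Q$-divisor $D$ on $X$ satisfies $kD=\ddiv(f)+D_m$ for some $k>0$, $f$ and $m$. We set
$$\psi_w(D):=\tfrac1k\,w\big(f^{(i)}\chi^{(\nu_1(f),\ldots,\nu_i(f),m)}\big).$$
This is a well-defined $\Q$-linear function of $D$.

\begin{prop}\label{P:key}
Suppose that $\psi_w\geq0$ on effective divisors. If $B_j$ are effective $\Q$-divisors with $\gamma(B_j)\to A$, then
$$\limsup_j\psi_w(B_j)\leq a_{\omega_i[e_i]}(w).$$
\end{prop}

\begin{proof}
Write $\psi=\psi_w$, and let $a$ be the right hand side.\smallskip

\emph{Step 1. If $B$ is a $\Q$-divisor with $\gamma(B)=A$ and $(X,B)$ is sub-log canonical, then $\psi(B)\leq a$.}

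Write $kNB=\ddiv(f)+D_{ke}$, so that $\nu(f)=(kN,\ldots,kN)$. The form $\omega^k/f$ has divisor $-kNB$. It is therefore logarithmic, and all its numbers \eqref{E:ai} vanish. By (F1) and (F2), the form
$$(\omega_i^k/f^{(i)})[0]=\omega_i[e_i]^k\big/\big(f^{(i)}\chi^{ke_i}\big)$$
is logarithmic. Its log discrepancy at $w$ is $a-\psi(B)$.\smallskip

Now fix an integral divisor $L$ with $\gamma(L)$ in the interior of $\Delta$. For $t=0,1,2$ put
$$L_t=L-t\ddiv(\dlog x_1\wedge\dots\wedge\dlog x_n),\qquad b_t=\gamma(L_t)=\gamma(L)+tA.$$
These are interior points, because $A\in\Delta$. Let $\Psi_t$ be the supremum of $\psi(D)$ over the effective $\Q$-divisors $D$ with $\gamma(D)=b_t$. Let $\Psi'_t\leq\Psi_t$ be the supremum over those which are of the form $L_t+\ddiv(f)$. For these, $f^{(i)}$ lies in a fixed finite-dimensional space, on which $w$ takes finitely many values. Thus $\Psi'_t<\infty$.\smallskip

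\emph{Step 2. We have $\Psi_{t+1}\leq\Psi'_t+a$ for $t=0,1$.}

Since $b_{t+1}$ is interior, we can write $b_{t+1}=\gamma(G+H)$. Here $H$ is an ample $\Q$-divisor avoiding $Y_n$, and $G$ is a $\Q$-divisor with $G\geq\varepsilon_0P$ for some $\varepsilon_0>0$. Let $D\geq0$ satisfy $\gamma(D)=b_{t+1}$, and let $\delta\in(0,1)$ be rational. The divisor
$$\Gamma=(1-\delta)D+\delta G-L_t$$
satisfies $\nu(\Gamma)=(1,\ldots,1)$ and $-(K_X+\Gamma)\sim_\Q\delta H$. Take $f$ from Lemma \ref{L:lift} and put $L'=L_t+\ddiv(f)$. Then $\gamma(L')=b_t$.

For small $\varepsilon$, the divisor $\Gamma-\ddiv(f)-\varepsilon P$ is at least $-L'$, and its coefficients are less than one. As $L'$ is integral, it is effective. Letting $\varepsilon\to0$, we also see that $(X,\Gamma-\ddiv(f))$ is sub-log canonical. It remains so when we add a general effective $H'\sim_\Q\delta H$ avoiding $Y_n$. Step 1, applied to
$$B=(1-\delta)D+\delta G-L'+H',$$
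gives $(1-\delta)\psi(D)\leq\psi(L')+a\leq\Psi'_t+a$. Now let $\delta\to0$.\smallskip

\emph{Step 3.} By Step 2, $\Psi_1$ is finite and $\Psi_2\leq\Psi_1+a$. Let $D\geq0$ satisfy $\gamma(D)=b_1$, and let $\delta\in(0,1)$ be rational. For large $j$, the point $\delta b_1+A-\gamma(B_j)$ is rational and interior, so it equals $\gamma(G_j)$ for some $G_j\geq0$. Then $\gamma((1-\delta)D+B_j+G_j)=b_2$, and hence
$$(1-\delta)\psi(D)+\limsup_j\psi(B_j)\leq\Psi_2\leq\Psi_1+a.$$
Letting $\psi(D)\to\Psi_1$ and $\delta\to0$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Choose effective $\Q$-divisors $B_j$ with $\gamma(B_j)\to A$. Put $R^0=R(X)$ and $R^{i+1}=\overline{\gr R^i}$. We show by induction that $R^i$ is a series and that $(R^i,\omega_i,e_i)$ is effective. Then $C(R^i)=\Delta$ for all $i$, and the theorem follows from Lemma \ref{L:curve}. The case $i=0$ is Lemma \ref{L:start}. Assume the claim for some $i<n$, and let $(Z,\Theta)$ be the corresponding pair on $Z=\spec R^i$.

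If $w$ has a centre on $Z$, then $\psi_w\geq0$ on effective divisors, since $R^i$ contains the $i$-fold leading terms of all homogeneous elements of $R(X)$. Proposition \ref{P:key} shows that the log discrepancy of $w$ is non-negative. So $(Z,\Theta)$ is log canonical.

Let $u=(v_{i+1})_\lambda$ with $\lambda=0$. This valuation is non-negative on $R^i$, because $\Delta\subseteq\R^n_{\geq0}\times M_\R$. By (F3) its log discrepancy is one. We claim that its centre $G$ is a divisor. For every sufficiently ample $D_m$ there are sections with local equations $1,x_1,\ldots,x_n$ at $Y_n$. Omit $x_{i+1}$ and let $m$ vary. We find $n+r-1$ homogeneous elements of $R^i$ with $u=0$ whose vectors in $\Z^n\times M$ are linearly independent. Distinct monomials in them have distinct vectors, so they are algebraically independent on $G$. As $\dim Z=n+r$, the claim follows, and $u=\ord_G$.

Next, $G$ contains no log canonical centre of $(Z,\Theta)$. Otherwise there is a $w$ of log discrepancy zero with $w\geq cu$ on $R^i$ for some $c>0$, by Lemma \ref{L:izumi}. Then
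$$\psi_w(B_j)\geq c\,\psi_u(B_j)=c\,\nu_{i+1}(B_j)\longrightarrow c,$$
which contradicts Proposition \ref{P:key}.

There are only finitely many log canonical centres. Hence we can choose $g\in R^i$ which vanishes on $G$ but on none of them identically. For small rational $\varepsilon>0$ the pair $(Z,\Theta+\varepsilon\ddiv(g))$ is log canonical, and $u$ has log discrepancy less than one with respect to it. By Proposition \ref{P:rees} the Rees algebra of $u$ is finitely generated. Proposition \ref{P:step}, applied to the triple $(R^i,\omega_i,e_i)$, completes the induction.
\end{proof}

\begin{rem}\label{R:nonfg}
The conclusion cannot be strengthened to finite generation of the value semigroup. Let $X$ be the blow-up of $\mP^2$ at the node of a nodal cubic, with exceptional curve $E$. Let $Y_1$ be the strict transform of the cubic, and let $Y_2\in Y_1\cap E$. The anticanonical divisor $Y_1+E$ has value $(1,1)$. The body of the class of a line contains $(0,3)$, since this class is nef and big and has degree three on $Y_1$. If the semigroup were finitely generated, some plane curve of degree $k$ not containing the cubic would meet one branch at the node with multiplicity $3k$. It would also meet the other branch, contradicting B\'ezout's theorem.
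\end{rem}

\section{Examples and applications}\label{s:appl}

\subsection{Good flags}

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $q_0,q_1,q_2$ be general quadrics on $\mP^3$, and let
$$X=\{s^2q_0+stq_1+t^2q_2=0\}\subseteq\mP^1\times\mP^3.$$
This is a smooth threefold, and its Picard group is generated by the pullbacks $H_1$ and $H$ of the hyperplane classes of $\mP^1$ and $\mP^3$. The projection to $\mP^3$ contracts eight curves $\mP^1\times\{p_j\}$, where the $p_j$ are the common zeros of the $q_i$. Elsewhere it is finite of degree two, so the covering involution $\iota$ is an automorphism of the complement of the eight curves.

The divisor $\{q_0=0\}$ on $X$ is $Q+S$, where
$$Q=\{t=q_0=0\},\qquad S=\{q_0=sq_1+tq_2=0\}.$$
Here $Q\in|H_1|$ is a smooth quadric, and $S$ is its blow-up in the $p_j$. The involution exchanges them. So $\iota^*H=H$ and $\iota^*H_1=2H-H_1$. The nef cone is spanned by $H_1$ and $H$, and its pullback under $\iota$ is spanned by $H$ and $2H-H_1$. These two cones cover the effective cone, as their outer rays are not big. Therefore $X$ is a Mori dream space, and $\iota$ is its only non-trivial small $\Q$-factorial modification (\cite[Definition 1.10 and Proposition 1.11]{HK00}).

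Let $Y_1=Q$, let $Y_2$ be a general line on $Q$, and let $Y_3$ be a general point on it. Each of the eight curves meets $Q$ in one point, and surfaces and curves have no non-trivial small modifications. So the flag is good.

For rational $\sigma>0$, consider the class $D_\sigma=(2H-H_1)+\sigma H$. Let $\mu(\sigma)$ be the maximum of $\nu_2$ on the face $\{\nu_1=0\}$ of $\Delta_{Y_\bullet}(D_\sigma)$. If $\Delta_{Y_\bullet}(X)$ were polyhedral, $\mu$ would be affine for small $\sigma$.

The map $\iota$ takes $D_\sigma$ to the ample class $H_1+\sigma H$. It takes our flag to a flag beginning with $S\supseteq\ell$, where $\ell$ is the pullback of the line. By \cite[Theorem 4.26]{LM09} and Serre vanishing, the face in question is the Okounkov body of $\Phi+\sigma H$ on $S$. Here $\Phi=H_1|_S$ is the fibre class of the elliptic fibration $S\to\mP^1$. Thus
$$\mu(\sigma)=\max\{\tau\mid\Phi+\sigma H-\tau\ell\text{ is pseudo-effective on }S\}.$$
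On $S$ we have $\Phi^2=\ell^2=0$, $H^2=2$, $H\cdot\ell=1$, $\Phi\cdot H=4$ and $\Phi\cdot\ell=2$.

Intersecting with the nef class $\Phi$ gives $\mu(\sigma)\leq2\sigma$. For fixed $\theta<2$, the class $\Phi+\sigma(H-\theta\ell)$ has positive degree on $\Phi$, and its square is $4\sigma(2-\theta)+2\sigma^2(1-\theta)$. It is therefore big for small $\sigma$. Hence $\mu(\sigma)/\sigma\to2$ as $\sigma\to0$.

Suppose that $\Phi+\sigma(H-2\ell)$ were pseudo-effective. As it has degree zero on $\Phi$, the negative part of its Zariski decomposition would be supported in fibres. All fibres are irreducible, because the reducible curves have codimension two in $|\O_Q(2,2)|$ and our pencil is general. So the class would be nef, whereas its square is $-2\sigma^2$. Thus $\mu(\sigma)<2\sigma$ for all $\sigma>0$, and $\mu$ is not affine near zero. This settles the case $n=3$.

For $n\geq4$, cut $\mP^1\times\mP^{n-1}$ down to $\mP^1\times\mP^3$ by hyperplanes in the second factor, and continue with $X\supseteq Q\supseteq Y_2\supseteq Y_3$. Products of projective spaces have no non-trivial small modifications, so this flag is good. As above, the body of $\O(1,1)$ has the body $\Delta_{Y_\bullet}(H_1+H)$ on $X$ as a face. The slice of the latter at $\nu_1=1+\frac1{2+\sigma}$ is a translate of $\frac1{2+\sigma}$ times the face $\{\nu_1=0\}$ of $\Delta_{Y_\bullet}(D_\sigma)$. If the body were a polytope, $\mu$ would again be affine near zero.
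\end{proof}

\begin{rem}
The step of \cite{SS14} which fails is its Proposition 3.2. The inverse of $\iota|_Q$ contracts eight curves. Accordingly, the restricted volume of $D_\sigma$ along $Q$ is $2(2+\sigma)^2-8$, while $D_\sigma|_Q$ has volume $2(2+\sigma)^2$.

The same example proves the last assertion of Theorem \ref{T:3}: the divisor $B=Q+S$ is anticanonical, has simple normal crossings, and satisfies $\nu(B)=(1,0,0)$.
\end{rem}

\begin{rem}
Let $Z_w$ be the Bott-Samelson variety of a reduced word. It is a Mori dream space by \cite[Theorem 2.1]{SS14}. The sum $B$ of the divisors $Z_{w(j)}$, obtained by omitting one letter, has simple normal crossings, and $-(K_{Z_w}+B)$ is nef (\cite[Lemma 5.1]{LT04}). The vertical flag is $Y_i=Z_{w(1)}\cap\dots\cap Z_{w(i)}$, so $\nu(B)=(1,\ldots,1)$. Thus Theorem \ref{T:3} supplies a proof of \cite[Theorem 4.2]{SS14}.
\end{rem}

\subsection{Calabi-Yau pairs and Fano threefolds}

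\begin{cor}\label{C:coreg}
Let $X$ be a Mori dream space, and let $(X,B)$ be log canonical with $K_X+B\sim_\Q0$. Suppose that a dlt model has a log canonical centre $W$ which is a point, a curve or a uniruled surface. Then $C(R(X))$ is rational polyhedral for some flag valuation.
\end{cor}

\begin{proof}
We may assume $n\geq2$. Write $B=-\frac1N\ddiv(\omega)$. At the generic point of $W$, the boundary of the dlt model is reduced with simple normal crossings. Intersecting its components one at a time gives valuations $v_1,\ldots,v_k$, $k=n-\dim W$, with $a_1=\dots=a_k=0$ and $F_k=\C(W)$. If $\dim W\leq1$, Theorem \ref{T:forms} applies to any completion of this sequence. If $W$ is a uniruled surface, then $\omega_{n-2}$ has a pole on a smooth projective model of $W$, since all plurigenera vanish. Let $v_{n-1}$ be the order along such a pole. Then $a_{n-1}<1$, and Theorem \ref{T:forms} applies again.
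\end{proof}

In dimension three, a single log canonical place can therefore be enough. We combine this with two theorems of Birkar. First, there is an integer $N_0$ such that every klt Fano threefold $X$ carries a log canonical pair $(X,B)$ with $N_0(K_X+B)\sim0$ (\cite[Theorem 1.7]{Bi19}). Second, for each $\varepsilon>0$ the Fano threefolds with all log discrepancies at least $\varepsilon$ form a bounded family (\cite[Theorem 1.1]{Bi21}).

\begin{cor}\label{C:fano}
Let $X$ be a $\Q$-factorial klt Fano threefold. Then $C(R(X))$ is rational polyhedral for some flag valuation, provided that
\begin{enumerate}
\item[(a)] some divisor over $X$ has log discrepancy less than $1/N_0$, or
\item[(b)] $(X,D)$ is not log canonical for some effective $D\sim_\Q-K_X$.
\end{enumerate}
Condition (a) holds outside a bounded family, and (b) holds if $(-K_X)^3>27$.
\end{cor}

\begin{proof}
By \cite{BCHM10}, $X$ is a Mori dream space. In case (a), let $E$ be the given divisor and let $B$ be as in Birkar's first theorem. The log discrepancy of $E$ with respect to $(X,B)$ lies in $\frac1{N_0}\Z\cap[0,\frac1{N_0})$, so it is zero. In case (b), let $c<1$ be the log canonical threshold of $D$, and let $E$ be a divisor computing it. Put $B=cD+(1-c)H$ for a general effective $H\sim_\Q-K_X$.

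In both cases, write $B=-\frac1N\ddiv(\omega)$ and take $v_1=\ord_E$. Then $\omega$ is logarithmic and $a_1=0$. By Theorem \ref{T:forms}, it suffices to find a pole of $\omega_1$ on a model of $E$. If $E$ is exceptional over $X$, then it is uniruled, since the fibres of a resolution of a klt variety are rationally chain connected (\cite{HM07}). So a pole exists as before. Otherwise we are in case (b), and $\omega_1$ has a pole along $H\cap E$.

The assertion on (a) is Birkar's second theorem. If $(-K_X)^3>27$, a dimension count gives a $D$ of multiplicity greater than three at a smooth point, which yields (b).
\end{proof}

\subsection{Reductive group actions}
We close with the setting in which Okounkov bodies arose. Let $G$ be a connected reductive group with Borel subgroup $TU$. The \emph{complexity} of a $G$-variety $X$ is the minimal codimension of a $TU$-orbit. It equals the transcendence degree of $\C(X)^{TU}$.

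Fix a reduced word $(i_1,\ldots,i_l)$ for the longest element of the Weyl group, and let $E_i$ be the raising operators. For a nonzero vector $f$ in a rational $G$-module, let
$$\tau_1^{s_1}\cdots\tau_l^{s_l}\,f^{\rm top}$$
be the lexicographically highest term of $\exp(\tau_lE_{i_l})\cdots\exp(\tau_1E_{i_1})f$, and put $s(f)=(s_1,\ldots,s_l)$. We use the following form of the string cone theorem (\cite{Li98}, \cite{BZ01}; see \cite{Ka15} for the description by highest terms). There is a rational polyhedral cone $\mathcal S$ such that, for each irreducible module $V_\lambda$, the vectors $s(f)$ with $0\neq f\in V_\lambda$ are exactly the $\dim V_\lambda$ lattice points of the polytope $\{s\mid(s,\lambda)\in\mathcal S\}$. Moreover, $f^{\rm top}$ is a highest weight vector. The passage to $U$-invariants in the next proof follows the spherical case (\cite{AB04}, \cite{Ka15}).

\begin{thm}\label{T:red}
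Let $X$ be a Mori dream space with an action of $G$ of complexity $c\leq2$. Then $C(R(X))$ is rational polyhedral for some flag valuation.
\end{thm}

\begin{proof}
After replacing the $D_j$ by multiples, we may assume that $G$ acts on $R=R(X)$. The algebra $R^U$ is finitely generated (\cite{Gr97}), and it is graded by pairs $(m,\lambda)$, where $\lambda$ is a weight. The quotients of its homogeneous elements of equal degree form the field $F'=\C(X)^{TU}$. Choosing a homogeneous fraction in each degree of a basis of the lattice of degrees, we may regard $R^U$ as a series on $F'$.

We first find a flag valuation $\nu'$ of $F'$ for which $C(R^U)$ is rational polyhedral. For $c\leq1$ this is Lemma \ref{L:curve}. For $c=2$, let $Y$ be a component of the divisor of a non-constant function in $F'$. It is $TU$-stable, so some multiple $kY$ is the divisor of a homogeneous element $g\in R^U$. The restriction of $\ord_Y$ to $F'$ is a positive multiple of a divisorial valuation $v_1$. On homogeneous elements of $R^U$, the order of vanishing along $Y$ differs from this multiple by a linear function of the degree. The two therefore have the same associated graded algebra. An element of $R^U$ vanishes along $Y$ to order at least $jk$ exactly when it lies in $g^jR^U$. So the Rees algebra has a finitely generated Veronese subalgebra, and $\gr R^U$ is a series. Now apply Lemma \ref{L:curve}.

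Let $0\neq f\in R_m$. Decomposing $R_m$ into irreducible modules shows that $f^{\rm top}\in R^U$, and that $(s(f),\lambda)\in\mathcal S$ for every weight $\lambda$ occurring in $f^{\rm top}$. Order the weights lexicographically, let $\lambda$ be the least one that occurs, and put
$$\widetilde\nu(f)=\big(-s(f),\lambda,\nu'(f^{\rm top}_\lambda)\big).$$
This defines a valuation with values in a lexicographically ordered lattice. A nonzero $h\in R^U_{m,\lambda}$ generates a copy of $V_\lambda$. So the values on $R_m$ are exactly the triples $(-s,\lambda,\nu'(h))$, where $h$ is such an element and $(s,\lambda)$ is a lattice point of $\mathcal S$. The closed cone spanned by all $(\widetilde\nu(f),m)$ is therefore the fibre product of $\mathcal S$ and $C(R^U)$ over the space of weights. It is rational polyhedral, with bounded fibres over $M_\R$.

The restriction $\nu$ of $\widetilde\nu$ to $\C(X)$ has value group isomorphic to $\Z^d$ with the lexicographic order, for some $d\leq n$. By the above description, $\widetilde\nu$ takes $\dim R_m$ values on $R_m$. For ample $m$ this gives $\dim R_{km}=O(k^d)$, whence $d=n$. So $\nu$ is equivalent to a flag valuation. Finally, $\widetilde\nu(f\chi^m)=\nu(f)+\widetilde\nu(\chi^m)$, so an injective rational linear map identifies $C(R)$ with the cone just described.
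\end{proof}

\end{document}
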